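\documentclass[twoside,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cwe}{\mathrm{cwe}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the doubling identity in coding theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
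Higher-genus weight enumerators of self-dual codes behave in many ways like Siegel theta series. Bouganis and Marzec-Ballesteros added the doubling method to this analogy: they showed that a restricted Eisenstein series of genus $2g$ reproduces the cusp forms of genus $g$ up to an explicit constant. We give a short, elementary and self-contained proof of their theorem. It replaces the double coset decomposition by two applications of an averaging formula of Nebe, Rains and Sloane, which we derive directly from the generators of the Clifford-Weil group. The same argument settles the case of Type I binary codes, which had been left as a conjecture, and solves the ``basis problem'' for all four types of codes under consideration.
\end{abstract}

\maketitle

\section{Introduction}
In the dictionary between lattices and self-dual codes, Siegel modular forms of genus $g$ correspond to the polynomials in $q^g$ variables that are invariant under a finite group, the Clifford-Weil group $\mathcal{C}_g$. Theta series correspond to the complete weight enumerators $\cwe_g(C)$, and there are also counterparts of cusp forms and of the Siegel-type Eisenstein series $E_g$ (see \cite{Runge96,NRS06,N06} and section \ref{sec:background}).

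The doubling method of Garrett \cite{Garrett} and of Piatetski-Shapiro and Rallis \cite{GPR} pairs a cusp form of genus $g$ with an Eisenstein series of genus $2g$ restricted to a product of two domains. For codes the restriction is Runge's substitution $D:X_{(v,w)}\mapsto x_vy_w$, where $v,w\in\F_q^g$. We prove the following.

\begin{bthm}
Let $f\in\C[y_v:v\in\F_q^g]$ be a cusp form of genus $g$ and degree $N$, associated with one of the types $2^E_{II}$, $q_1^E$, $q^E$, $2^E_I$. Then
\[
\left(D(E_{2g})(\underline{x},\underline{y}),f(\underline{y})\right)_g=cN!\,\bar f(\underline{x}),
\]
where the bar denotes complex conjugation of the coefficients and
\[
c=\begin{cases}
q^{g^2+2g-Ng/2}\prod_{i=1}^g\frac{q^i-1}{q^{g+i}+1}, & \mbox{for types } 2^E_{II}\ (q=2)\mbox{ and } q^E_1,\\[3pt]
q^{g^2-Ng/2}\prod_{i=1}^g\frac{q^i-1}{q^{g+i}+1}, & \mbox{for type } q^E,\\[3pt]
2^{g^2+2g-Ng/2}\prod_{i=1}^g\frac{2^i-1}{2^{g+i}+2}, & \mbox{for type } 2^E_{I}.
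\end{cases}
\]
\end{bthm}

For the first three types this is the main theorem of Bouganis and Marzec-Ballesteros \cite{BM}. For type $2^E_I$ it is their conjecture (see Remark \ref{rem:typeI}). Their proof, the only earlier one we know, follows the automorphic model. It lifts a double coset decomposition of $\Sp_{4g}(\F_q)$ to a hyperbolic co-unitary group, factors the representatives into generators, unfolds each double coset along Klingen-type parabolic subgroups, and evaluates the resulting pieces. It also uses the orders of the classical groups and the theorem that weight enumerators span the invariants of $\mathcal{C}_g$.

None of these ingredients is needed here. Our tool is a single formula (Proposition \ref{prop:average}): averaging the weight enumerator of a self-orthogonal code $U$ over the Clifford-Weil group gives an explicit multiple of the sum of the weight enumerators of the self-dual codes $C\supseteq U$. In genus $2g$, with $U$ as small as possible, it turns the left-hand side of the Theorem into a multiple of
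\[
\sum_C\left(\cwe_g(C),f\right)_g\,\cwe_g(C,\underline{x}).
\]
The terms of $\cwe_g(C,\underline{x})$ are indexed by $g$-tuples $M$ of codewords. The coefficient of a given $M$ is therefore a sum over the self-dual codes containing $M$, and so \emph{the same formula applies a second time}, now in genus $g$. The average disappears because $f$ is invariant, and by cuspidality what is left is a multiple of the coefficient of $\bar f$ at $M$.

The averaging formula is due to Nebe, Rains and Sloane \cite[Theorem 4.10]{NRS01} for type $2_I^E$, with counterparts for type $2^E_{II}$ and for type $q_1^E$ with $q$ prime in \cite[Theorems 6.3 and 7.2]{NRS01}. We prove it in full for all four types by a streamlined form of their induction. Its first application above is the Siegel-Weil formula, which \cite{BM} uses for examples and for a corollary, but not in the proof of the theorem. The vanishing of the degenerate coefficients of a cusp form is essentially in \cite[section 2.3]{N06}, and fixing $M$ is a finite analogue of taking a Fourier-Jacobi coefficient, as in B\"ocherer's work \cite{B83}. Our contribution is the second application of the averaging formula and the proof that results from it.

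\section{Background and main definitions}\label{sec:background}
Let $\F=\F_q$ have characteristic $p$, where $q=2$ or $q$ is odd, and put $\psi(t)=\exp(2\pi i\,\Tr(t)/p)$ with $\Tr$ the trace to $\F_p$. A code is a subspace $U\subseteq\F^N$. We write $U^\perp$ for its dual with respect to the usual dot product, $\wt$ for the Hamming weight and $\one=(1,\ldots,1)$. A binary code is doubly-even if all its weights are divisible by $4$. The four types are listed in Table \ref{table:types}, together with a code $U_0$, its dimension $\delta$, and a parameter $\varepsilon$.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}\toprule
type & self-dual codes & $|Z|$ & $U_0$ & $\delta$ & $\varepsilon$\\ \midrule
$2^E_I$ & binary & $2$ & $\F\one$ & $1$ & $1$\\
$2^E_{II}$ & binary, doubly-even & $8$ & $\F\one$ & $1$ & $0$\\
$q^E$ & $q$ odd & $\gcd(q+1,4)$ & $\{0\}$ & $0$ & $0$\\
$q^E_1$ & $q$ odd, containing $\one$ & $p\gcd(q+1,4)$ & $\F\one$ & $1$ & $0$\\
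\bottomrule\\
\end{tabular}
\caption{The four types of codes.}\label{table:types}
\end{table}

We fix a type and, as in \cite{BM}, a length $N$ divisible by $|Z|$. (Here $Z$ is the group of scalars in the Clifford-Weil group, so there are no non-zero invariants in other degrees.) Call a code $U$ \emph{admissible} if $U_0\subseteq U\subseteq U^\perp$ and, for type $2^E_{II}$, $U$ is doubly-even. We then put $r(U)=N/2-\dim U$. The condition on $N$ makes $U_0$ admissible, and we write $r_0=r(U_0)=N/2-\delta$. The self-dual codes of our type are the admissible codes with $r(U)=0$, and the letter $C$ is reserved for them.

\subsection{Complete weight enumerators and Clifford-Weil groups}
Let $k\geq1$. We identify a $k$-tuple $M=(a_1,\ldots,a_k)$ of words in $\F^N$ with the $N\times k$ matrix having these columns. If its rows are $M_1,\ldots,M_N\in\F^k$, we set
\[
x^M=x_{M_1}\cdots x_{M_N},\qquad \spn{M}=U_0+\F a_1+\cdots+\F a_k .
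\]
The genus-$k$ complete weight enumerator of a code $U$ is $\cwe_k(U)=\sum_{M\in U^k}x^M$.

Let $\Phi^{(k)}$ be the group of maps $\F^k\to\Q/\Z$ generated by
\begin{equation}\label{eq:forms}
\tfrac1p\Tr(tv_jv_l),\qquad \tfrac1p\Tr(tv_j)\ \ (\mbox{only if }\delta=1),\qquad \tfrac14v_j^2\ \ (\mbox{only for type }2^E_{II}),
\end{equation}
where $t\in\F$ and $1\leq j\leq l\leq k$. The Clifford-Weil group $\mathcal{C}_k$ is the finite group generated by the unitary substitutions
\begin{gather*}
m_u:x_v\mapsto x_{uv}\quad(u\in\GL_k(\F)),\qquad d_\phi:x_v\mapsto\exp(2\pi i\phi(v))\,x_v\quad(\phi\in\Phi^{(k)}),\\
h:x_v\mapsto q^{-1/2}\sum_{w\in\F}\psi(wv_1)\,x_{(w,v_2,\ldots,v_k)} .
\end{gather*}
In \cite{NRS06,BM} there is a generator $h_{\iota,u_\iota,v_\iota}$ for each symmetric idempotent $\iota$, and $h$ is one of them. The group is the same. Indeed, after diagonalising $\iota$ by conjugation with some $m_u$, such a generator reads $x_{(v',v'')}\mapsto q^{-j/2}\sum_{w\in\F^j}\psi(w\cdot Bv')x_{(w,v'')}$ with $B\in\GL_j(\F)$. This is a product of $m_{\mathrm{diag}(B,1)}$ and $j$ conjugates of $h$ by permutations of the coordinates.

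The group acts on polynomials from the right, and we write
\[
\Av(F)=\frac1{|\mathcal{C}_k|}\sum_{\sigma\in\mathcal{C}_k}F^\sigma ,\qquad\mbox{so that}\quad \Av(F^\sigma)=\Av(F)\quad\mbox{for }\sigma\in\mathcal{C}_k .
\]
The first lemma records the standard effect of the generators on monomials.

\begin{lem}\label{lem:generators}
Let $M\in(\F^N)^k$ and let $U$ be an admissible code.
\begin{enumerate}
\item[(a)] If $\spn{M}$ is not admissible, then $\Av(x^M)=0$.
\item[(b)] $\Av(x^{Mu+A})=\Av(x^M)$ for all $u\in\GL_k(\F)$ and $A\in U_0^k$.
\item[(c)] The polynomial $\cwe_k(U)$ is fixed by all $m_u$ and $d_\phi$, and
\[
\cwe_k(U)^h=q^{-r(U)}\sum_{M\in U^\perp\times U^{k-1}}x^M .
\]
In particular, it is $\mathcal{C}_k$-invariant when $r(U)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For the three kinds of $\phi$ in \eqref{eq:forms}, $d_\phi$ multiplies $x^M$ by $\psi(t\,a_j\cdot a_l)$, $\psi(t\,a_j\cdot\one)$ and $i^{\wt(a_j)}$ respectively. As $U_0$ is admissible, all these factors equal $1$ exactly when $\spn{M}$ is admissible. A factor different from $1$ forces $\Av(x^M)=0$.

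(b) The substitution $m_u$ replaces $M$ by $M\,{}^t\!u$. If $\delta=1$ and $\phi(v)=\frac1p\Tr(tv_1)$, then $hd_\phi h^{-1}$ is the translation $x_v\mapsto x_{v+(t,0,\ldots,0)}$, which adds $t\one$ to the first column of $M$. These operations generate all the maps $M\mapsto Mu+A$.

(c) By the above, $m_u$ permutes the terms of $\cwe_k(U)$ and $d_\phi$ fixes each of them. Finally, $h$ sends $x^{M}$ to $q^{-N/2}\sum_{w\in\F^N}\psi(w\cdot a_1)\,x^{(w,a_2,\ldots,a_k)}$, and $\sum_{a_1\in U}\psi(w\cdot a_1)$ equals $|U|$ for $w\in U^\perp$ and $0$ otherwise.
\end{proof}

\subsection{Cusp forms}
On homogeneous polynomials of degree $N$ in the variables $x_v$, $v\in\F^g$, let $(\ ,\ )_g$ be the hermitian product, linear in the first argument, for which distinct monomials are orthogonal and $\prod_vx_v^{n_v}$ has squared norm $\prod_vn_v!$. This monomial equals $x^M$ for exactly $N!/\prod_vn_v!$ matrices $M$. Hence for every $f$,
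\begin{equation}\label{eq:expansion}
\sum_{M\in(\F^N)^g}(x^M,f)_g\,x^M=N!\,\bar f .
\end{equation}
By the multinomial theorem, $\big((\sum_vs_vx_v)^N,(\sum_vt_vx_v)^N\big)_g=N!\,(\sum_vs_v\bar t_v)^N$. Since $N$-th powers of linear forms span the space, unitary substitutions preserve the product. Therefore
\begin{equation}\label{eq:unitary}
(\Av(F),f)_g=(F,f)_g\qquad\mbox{whenever $f$ is $\mathcal{C}_g$-invariant.}
\end{equation}

\begin{defn}
A cusp form of genus $g\geq1$ is a non-zero homogeneous $\mathcal{C}_g$-invariant polynomial in the kernel of the finite Siegel $\Phi$-operator. That is, it vanishes when we put $x_v=0$ for all $v$ with $v_g\neq0$.
\end{defn}

\begin{lem}\label{lem:cusp}
Let $f$ be a cusp form of genus $g$ and degree $N$, and let $M\in(\F^N)^g$. Then $(x^M,f)_g=0$ unless $\spn{M}$ is admissible of dimension $g+\delta$. Moreover,
\[
\left(\cwe_g(\spn{M}),f\right)_g=\alpha\,(x^M,f)_g,\qquad\mbox{where}\quad \alpha=q^{\delta g}\prod_{j=0}^{g-1}(q^g-q^j).
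\]
\end{lem}
\begin{proof}
By \eqref{eq:unitary} and Lemma \ref{lem:generators}, the number $(x^M,f)_g$ vanishes if $\spn{M}$ is not admissible, and it is unchanged by the maps $M\mapsto Mu+A$. If the columns of $M$ are linearly dependent modulo $U_0$, one of these maps makes the last column zero. The resulting monomial does not occur in the cusp form $f$, so $(x^M,f)_g=0$. This proves the first claim.

Consequently, a tuple $M'\in\spn{M}^g$ can contribute to $(\cwe_g(\spn{M}),f)_g$ only if its columns are independent modulo $U_0$. If $\dim\spn{M}<g+\delta$, there are no such tuples and both sides of the formula vanish. Otherwise they are the $|U_0|^g\,|\GL_g(\F)|=\alpha$ tuples $Mu+A$, and each contributes $(x^M,f)_g$.
\end{proof}

\subsection{Eisenstein series}
The polynomial $\cwe_k(U_0)$ equals $x_0^N$ for type $q^E$ and $\sum_{v\in\F^k}x_v^N$ for the other types. It is fixed by the subgroup $\mathcal{P}_k$ generated by the $m_u$ and $d_\phi$. Thus, for every type, the Eisenstein series of \cite{BM} is
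\begin{equation}\label{eq:Eisenstein}
E_k=\frac1{|\mathcal{P}_k\backslash\mathcal{C}_k|}\sum_{\sigma\in\mathcal{P}_k\backslash\mathcal{C}_k}\cwe_k(U_0)^\sigma=\Av(\cwe_k(U_0)).
\end{equation}

\section{Doubling method}

\subsection{The averaging formula}
We need the classical count of the points on a hyperbolic quadric, and we include its proof.

\begin{lem}\label{lem:count}
Let $U$ be admissible with $r=r(U)\geq1$, and let $I$ be the set of non-zero classes $a\in U^\perp/U$ for which $U+\F a$ is admissible. Then $|I|=(q^r-1)(q^{r-1+\varepsilon}+1)$.
\end{lem}
\begin{proof}
For the binary types, all words of $U^\perp\subseteq\one^\perp$ have even weight. So for type $2^E_I$ all $4^r-1$ non-zero classes lie in $I$.

For the other types define $Q:U^\perp\to\F$ by $Q(a)=\frac12\,a\cdot a$ if $q$ is odd, and by $Q(a)=\frac12\wt(a)\bmod 2$ if $q=2$. Then $Q(a+a')=Q(a)+Q(a')+a\cdot a'$, so $Q$ descends to $U^\perp/U$, and $I$ consists of the non-zero classes on which it vanishes. There is a self-dual code $L$ of length $N$, doubly-even if $q=2$: take a direct sum of copies of
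\begin{itemize}
\item the extended Hamming code of length $8$, if $q=2$;
\item the span of $(1,s)$ with $s^2=-1$, if $q\equiv1\pmod 4$;
\item the span of $(1,0,s,t)$ and $(0,1,-t,s)$ with $s^2+t^2=-1$, if $q\equiv3\pmod4$.
\end{itemize}
Put $C=U+(L\cap U^\perp)$. Then $C^\perp=U^\perp\cap(L+U)=C$ and $Q$ vanishes on $C$, so $C/U$ contains $q^r-1$ elements of $I$. On each of the other $q^r-1$ cosets of $C/U$ in $U^\perp/U$, the function $Q(a+a')=Q(a)+a\cdot a'$ of $a'\in C/U$ is affine, and it is non-constant because $a\notin C^\perp$. Each of these cosets therefore contains $q^{r-1}$ elements of $I$.
\end{proof}

For $r\geq0$ put
\[
\Lambda_k(r)=\prod_{j=0}^{r-1}(q^k+q^{j+\varepsilon}).
\]

\begin{prop}[{cf. \cite[Theorem 4.10]{NRS01}}]\label{prop:average}
For every admissible code $U$ and every $k\geq1$,
\[
\sum_{C\supseteq U}\cwe_k(C)=\Lambda_k(r(U))\,\Av(\cwe_k(U)).
\]
\end{prop}
\begin{proof}
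We use induction on $r=r(U)$. The case $r=0$ is Lemma \ref{lem:generators}(c), so let $r\geq1$. Write $S(U)=\Av(\cwe_k(U))$ and, for $a\in U^\perp/U$,
\[
T(a)=\sum_{M\in(a+U)\times U^{k-1}}\Av(x^M).
\]
Then $T(0)=S(U)$. If $\spn{M}$ is admissible for some $M$ in this sum, then so is $U+\spn{M}=U+\F a$, being a sum of two mutually orthogonal admissible codes. Hence $T(a)=0$ for $a\notin I\cup\{0\}$, by Lemma \ref{lem:generators}(a). Applying $\Av$ to the formula in Lemma \ref{lem:generators}(c) now gives
\[
\sum_{a\in I}T(a)=(q^r-1)\,S(U).
\]
For $a\in I$, the set $(U+\F a)^k$ is the disjoint union of the cosets $(t_1a,\ldots,t_ka)+U^k$, $t\in\F^k$. Right multiplication by $\GL_k(\F)$ permutes the cosets with $t\neq0$ transitively, so by Lemma \ref{lem:generators}(b),
\[
S(U+\F a)=S(U)+(q^k-1)\,T(a).
\]
Summing over $a\in I$ and using Lemma \ref{lem:count}, we obtain
\[
\sum_{a\in I}S(U+\F a)=\big(|I|+(q^k-1)(q^r-1)\big)S(U)=(q^r-1)(q^k+q^{r-1+\varepsilon})\,S(U).
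\]
Multiply by $\Lambda_k(r-1)$. The right-hand side becomes $(q^r-1)\Lambda_k(r)S(U)$. By induction, the left-hand side becomes $\sum_{a\in I}\sum_{C\supseteq U+\F a}\cwe_k(C)$. Here every $C\supseteq U$ occurs $q^r-1$ times, once for each non-zero class in $C/U$, and the formula follows.
\end{proof}

\subsection{Proof of the Theorem}
Since $f\neq0$, Lemma \ref{lem:cusp} shows that an admissible code of dimension $g+\delta$ exists, so $g\leq r_0$.

We first apply Proposition \ref{prop:average} to $U_0$ in genus $2g$. By \eqref{eq:Eisenstein} it gives $\Lambda_{2g}(r_0)E_{2g}=\sum_C\cwe_{2g}(C)$. As $D(X^{(M,M')})=x^My^{M'}$, we have $D(\cwe_{2g}(C))=\cwe_g(C,\underline{x})\,\cwe_g(C,\underline{y})$, and therefore
\begin{equation}\label{eq:first}
\Lambda_{2g}(r_0)\left(D(E_{2g}),f\right)_g=\sum_C\left(\cwe_g(C),f\right)_g\cwe_g(C,\underline{x}).
\end{equation}

Next we expand $\cwe_g(C,\underline{x})=\sum_{M\in C^g}x^M$ and apply Proposition \ref{prop:average} to $\spn{M}$ in genus $g$. With $M$ running over the $g$-tuples for which $\spn{M}$ is admissible,
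\begin{align}
\sum_C\left(\cwe_g(C),f\right)_g\cwe_g(C,\underline{x})
&=\sum_M\Big(\sum_{C\supseteq\spn{M}}\cwe_g(C),\,f\Big)_g\,x^M\notag\\
&=\sum_M\Lambda_g(r(\spn{M}))\left(\cwe_g(\spn{M}),f\right)_g\,x^M\notag\\
&=\alpha\,\Lambda_g(r_0-g)\sum_M(x^M,f)_g\,x^M\notag\\
&=\alpha\,\Lambda_g(r_0-g)\,N!\,\bar f(\underline{x}).\label{eq:second}
\end{align}
The second equality is Proposition \ref{prop:average} together with \eqref{eq:unitary}. The third is Lemma \ref{lem:cusp}, by which only the $M$ with $r(\spn{M})=r_0-g$ contribute. The last is \eqref{eq:expansion}, in which the terms with $\spn{M}$ not admissible vanish by the same lemma.

Comparing \eqref{eq:first} and \eqref{eq:second} proves the identity with $c=\alpha\,\Lambda_g(r_0-g)/\Lambda_{2g}(r_0)$. Taking $q^g$ out of each factor of $\Lambda_{2g}(r_0)$ with $j\geq g$ gives $\Lambda_{2g}(r_0)=\Lambda_{2g}(g)\,q^{g(r_0-g)}\Lambda_g(r_0-g)$. Hence, with $r_0=N/2-\delta$ and $i=g-j$,
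\[
c=q^{\delta g-g(r_0-g)}\prod_{j=0}^{g-1}\frac{q^g-q^j}{q^{2g}+q^{j+\varepsilon}}
=q^{g^2+2\delta g-Ng/2}\prod_{i=1}^g\frac{q^i-1}{q^{g+i}+q^\varepsilon}.
\]
The values of $\delta$ and $\varepsilon$ in Table \ref{table:types} give the stated constants. \qed

\begin{rem}\label{rem:typeI}
For type $2^E_I$, the conjecture in \cite[section 3.4]{BM} predicts that $c$ equals $2^{2g-Ng/2}$ times
\[
\frac{|O^+_{2g}(\F_2)|\cdot|P_{2g}\cap O^+_{4g}(\F_2)|}{|O^+_{4g}(\F_2)|}
=\frac{2^{g^2-g+1}(2^g-1)\prod_{i=1}^{g-1}(4^i-1)}{2\prod_{i=1}^{2g-1}(2^i+1)}
=2^{g^2}\prod_{i=1}^g\frac{2^i-1}{2^{g+i}+2},
\]
where $P_{2g}$ is the Siegel parabolic subgroup. This is the constant in the Theorem. The closed form printed in \cite{BM} for this quotient of group orders omits the factor $\prod_{i=1}^{g-1}(2^i-1)$, which equals $1$ for $g\leq2$ but is needed for $g\geq3$. For $N=16$ and $g=1,2$ the Theorem gives $c=1/(2^6\cdot3)$ and $c=1/(2^{10}\cdot15)$, in agreement with the computer calculations in \cite[section 3.5]{BM}.
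\end{rem}

\section{Application to the ``basis problem''}
The basis problem asks for an expression of a cusp form in terms of weight enumerators. An explicit solution, modelled on \cite{B83}, is deduced from the doubling identity in \cite[section 4]{BM} for type $2^E_{II}$ and for type $q^E_1$ with $q$ prime. In our argument it appears as an intermediate step, and so it holds without these restrictions.

\begin{cor}
Let $f$ be a cusp form of genus $g$ and degree $N$, associated with any of the types $2^E_I$, $2^E_{II}$, $q^E$, $q^E_1$. Then
\[
f=\frac{1}{N!\,\alpha\,\Lambda_g(r_0-g)}\sum_C\left(f,\cwe_g(C)\right)_g\cwe_g(C),
\]
where $\alpha$ is as in Lemma \ref{lem:cusp} and $C$ runs over the self-dual codes of that type and of length $N$.
\end{cor}
\begin{proof}
Conjugate the coefficients on both sides of \eqref{eq:second}; those of $\cwe_g(C)$ are integers.
\end{proof}

\end{document}
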